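\documentclass{amsart}
\usepackage{amssymb,amsmath,eucal}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{defs}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The Gabriel correspondence for rings with a polynomial identity}
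\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary ring $A$ with a polynomial identity, it is shown that a
hereditary torsion class of finite type is determined by the set of prime
ideals $P$ for which $A/P$ is torsion. When $A$ is right coherent, this gives
a bijection between the Serre subcategories of finitely presented modules and
the open sets of a topology on $\Spec A$. In that case the injective part of
the right Ziegler spectrum and the flat part of the left Ziegler spectrum are
proved to be sober and homeomorphic to $\Spec A$, once topologically
indistinguishable points are identified. The classification is also obtained
for graded modules and for $\qgr A$.
\end{abstract}

\maketitle

\section{Introduction}

Over a commutative noetherian ring, prime ideals account for all
indecomposable injective modules and all localizations of the module
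category. Gabriel~\cite{Ga} began the study of the noncommutative rings for
which this remains true. For right noetherian rings the answer is known.
G.~Krause~\cite{KG} showed that indecomposable injectives correspond to
primes exactly when the ring is fully bounded, and Cauchon~\cite{Ca} showed
that such rings satisfy Gabriel's condition~(H). The principal examples are
the right noetherian rings with a polynomial identity (PI rings). More recent
treatments of Serre subcategories under noetherian hypotheses are due to
Kanda~\cite{Ka} and Iyama--Kimura~\cite{IK}.

Without the chain condition, even a commutative ring can have indecomposable
injectives which do not come from primes. For a commutative coherent ring,
however, Prest showed that the Ziegler topology cannot distinguish them from
those which do (see~\cite[Ch.~14]{Pr}). Garkusha and Prest used this to
classify the Serre subcategories of finitely presented modules, in the affine
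case~\cite{GP1} and in the graded case~\cite{GP2}. They went on to classify
torsion classes of finite type over all commutative rings~\cite{GP3}.

There are thus two forms of the Gabriel correspondence, one requiring a chain
condition and the other requiring commutativity. We prove that a polynomial
identity alone is enough. To each prime $P$ there belongs an indecomposable
injective $E_P$, and we write $\supp M$ for the set of primes $P$ with
$\Hom(M,E_P)\ne0$.

\begin{theo}[Classification]
Let $A$ be a PI ring. The maps
$$\cc T\mapsto\{P\in\Spec A\mid A/P\in\cc T\}\quad\text{and}\quad
  U\mapsto\{M\mid\supp M\subseteq U\}$$
are mutually inverse bijections between
\begin{enumerate}
\item the hereditary torsion classes of finite type of right $A$-modules, and
\item the open sets of a topology on $\Spec A$.
\end{enumerate}
If $A$ is right coherent, the supports of finitely presented modules form a
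basis for this topology, and its open sets also classify the Serre
subcategories of $\modd A$. If every finitely generated two-sided ideal of
$A$ is finitely generated as a right ideal, the open sets are the unions of
sets $V(I)$ with $I$ a finitely generated ideal.
\end{theo}

The last hypothesis holds for commutative rings, for right noetherian rings
and for rings which are finite over their centres. So the theorem contains
the commutative and the noetherian PI classifications. We prove it for
graded rings at the same time, and deduce a version for $\qgr A$.

Herzog~\cite{H1} proved that the left and right Ziegler spectra of a ring
have isomorphic lattices of open sets. His work raises two questions, which
he answered positively for countable rings: does every irreducible closed set
have a generic point, and is the isomorphism of lattices induced by a
correspondence between points? Over a right coherent ring, his duality pairs
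the closed set $\Inj A$ of indecomposable injective right modules with the
closed set $\Flat A$ of indecomposable flat pure-injective left modules.
Kanda and Nakamura~\cite{KN} describe this pairing by prime ideals when $A$
is finite over a commutative noetherian ring. We settle both questions for
this pair of spaces over all right coherent PI rings, of any cardinality.

\begin{theo}[Duality]
Let $A$ be a right coherent PI ring. There are maps
$$\Inj A\longleftarrow\Spec A\longrightarrow\Flat A$$
which become homeomorphisms when topologically indistinguishable points are
identified. In each of the three spaces, every irreducible closed set has a
generic point.
\end{theo}

We do not settle the two questions for the whole Ziegler spectrum.

In the commutative case~\cite{GP1,GP2} one attaches to an indecomposable
injective the union of the annihilators of its non-zero submodules, and this
is the required prime. Over a PI ring the union need not be prime, and
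distinct primes may be indistinguishable. We enlarge the union to a prime
which is torsion-free in a suitable sense. We then use the identity to show
that the enlarged ideal still lies in the support. This last step is a
staircase argument of the kind used by Kaplansky~\cite{Kap} and
Amitsur~\cite{Am}. Examples in the final section show that the identity
cannot be replaced by the assumption that all prime factor rings are PI.

\section{Preliminaries}

In order to treat graded and ungraded rings together, we let $\Gamma$ be
either the zero group or $\bb Z$. We fix a $\Gamma$-graded ring $A$ with unit
which satisfies a monic multilinear identity
\begin{equation}\label{pi}
x_1x_2\cdots x_d+\sum_{1\ne\sigma\in S_d}
n_\sigma\, x_{\sigma(1)}x_{\sigma(2)}\cdots x_{\sigma(d)}=0,
\qquad n_\sigma\in\bb Z.
\end{equation}
Every PI ring satisfies such an identity~\cite[\S13.1]{MR}.

Modules are graded right modules unless we say otherwise. Submodules and
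ideals are graded, and elements of $A$ and of modules are homogeneous. An
\emph{ideal} is two-sided. The category of modules is $\Gr A$, and $\gr A$ is
the full subcategory of finitely presented modules; for $\Gamma=0$ the latter
is $\modd A$. We write $\Hom(M,N)$ for the direct sum of the groups of
morphisms from $M$ to the shifts of $N$.

The set of graded prime ideals is $\Spec A$, and $V(I)$ is the set of those
containing $I$. Since $\Gamma$ is an ordered group, primeness of a graded
ideal can be tested on graded ideals.

We use the theorem of Posner and Rowen~\cite[13.6.5]{MR}: if $B$ is a prime
PI ring with centre $Z$, then the ring $Q$ obtained by inverting the non-zero
elements of $Z$ contains $B$ and is a finite-dimensional central simple
algebra over the fraction field of $Z$. The grading is ignored in forming
$Q$.

\begin{lem}\label{posner}
Let $P\in\Spec A$, let $B=A/P$, and let $I$ be a right ideal of $B$.
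\begin{enumerate}
\item Either $I$ contains a non-zero central element, or $bI=0$ for some
non-zero $b\in B$.
\item If $I\ne0$, then $B$ embeds in a finite direct sum of shifts of $I$.
\item The ring $B$ has a uniform right ideal. Its injective hull in $\Gr A$
depends, up to isomorphism and shift, only on $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $IQ=Q$, then $I\cap Z\ne0$. Otherwise $IQ$ has non-zero left
annihilator in the semisimple ring $Q$, and clearing denominators shows that
$I$ has non-zero left annihilator in $B$. Both $I\cap Z$ and this annihilator
are graded, so the required elements can be taken homogeneous.

(2) The right annihilator of $I$ in $Q$ is zero because $B$ is prime. As $Q$
is artinian, some finite set $u_1,\dots,u_n\in I$ already has zero right
annihilator. The map $b\mapsto(u_1b,\dots,u_nb)$ is the embedding.

(3) Choose a right ideal $W\ne0$ with $WQ$ of least dimension. Any non-zero
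submodules $W_1,W_2$ of $W$ satisfy $W_1Q=WQ=W_2Q$, so $W_1\cap W_2\neq0$.
Thus $W$ is uniform. A second uniform right ideal embeds in a finite sum of
shifts of $W$ by~(2). Being uniform, it embeds in one of the summands.
\end{proof}

We denote the injective hull in (3) by $E_P$.

\begin{defs}
A \emph{torsion class} is a class $\cc T\subseteq\Gr A$ closed under
submodules, quotients, extensions, direct sums and shifts. In particular, all
our torsion classes are hereditary. The largest submodule of $M$ lying in
$\cc T$ is $t(M)$, and $M$ is \emph{torsion-free} if $t(M)=0$. A right ideal
$I$ is \emph{dense} if $A/I\in\cc T$, and \emph{closed} if $A/I$ is
torsion-free. The class $\cc T$ has \emph{finite type} if every dense right
ideal contains a finitely generated dense right ideal.
\end{defs}

The next two lemmas are standard in torsion theory (cf.~\cite{St}), and do
not use the identity.

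\begin{lem}\label{finite}
A torsion class has finite type if and only if its torsion-free modules are
closed under direct limits. Finite intersections and arbitrary joins of
torsion classes of finite type have finite type.
\end{lem}

\begin{proof}
Suppose that $\cc T$ has finite type. A torsion element of a direct limit of
torsion-free modules is killed by a finitely generated dense right ideal.
Some representative of the element is killed by the same right ideal, and is
therefore zero.

Conversely, let $I$ be dense, and let $I_\lambda$ run through the finitely
generated right ideals contained in $I$. The direct limit of the modules
$(A/I_\lambda)/t(A/I_\lambda)$ is torsion-free and is a quotient of $A/I$, so
it vanishes. The image of $1$ then vanishes at some stage $\lambda$, and
$I_\lambda$ is dense.

A module is torsion-free for a join exactly when it is torsion-free for each
member. This proves the assertion about joins. If $I$ contains finitely
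generated right ideals $I_1,I_2$ which are dense for $\cc T_1,\cc T_2$
respectively, then $I_1+I_2$ is dense for $\cc T_1\cap\cc T_2$.
\end{proof}

In particular, for a class of finite type, a directed union of proper closed
right ideals is proper and closed.

\begin{lem}\label{zorn}
Let $\cc T$ have finite type.
\begin{enumerate}
\item Every proper closed ideal is contained in a closed prime ideal.
\item Every module outside $\cc T$ has a uniform torsion-free subquotient.
\end{enumerate}
\end{lem}

\begin{proof}
For a right ideal $I$ define $\overline I$ by $\overline I/I=t(A/I)$. This
right ideal is closed. It is two-sided if $I$ is, since left multiplications
preserve $t(A/I)$.

(1) By Zorn's lemma, the given ideal lies in an ideal $P$ which is maximal
among proper closed ideals. If $I\supsetneq P$ is an ideal, then
$\overline I=A$, so $I$ is dense. If $I$ and $J$ are dense ideals, then $IJ$
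is dense, because $I/IJ$ is an $A/J$-module. Since $P$ is not dense, it is
prime.

(2) Up to shift, the module has a subquotient $A/I$ with $I$ a proper closed
right ideal. By Zorn's lemma we may take $I$ maximal among these. Then
$C=A/I$ is torsion-free and all its proper quotients are torsion. If non-zero
submodules $N_1,N_2$ of $C$ had zero intersection, then $N_1$ would embed in
the torsion module $C/N_2$. Hence $C$ is uniform.
\end{proof}

\section{The support of a module}

For a module $M$, put
$$\supp M=\{P\in\Spec A\mid\Hom(M,E_P)\ne0\}.$$
Let $Z(P)$ be the set of elements of $A$ whose image in $A/P$ is central and
non-zero. These images are not zero-divisors, so $Z(P)$ is closed under
multiplication. The following description of the support is the PI form of
the description of the torsion theory at a prime given by Lambek and
Michler~\cite{LM}.

\begin{lem}\label{support}
The following conditions are equivalent:
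\begin{enumerate}
\item $P\in\supp M$;
\item some $y\in M$ satisfies $yc\ne0$ for all $c\in Z(P)$;
\item every torsion class which contains $M$ contains $A/P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W\subseteq A/P$ be a uniform right ideal with injective hull $E_P$.

Assume (1), and let $f$ be a non-zero morphism from a shift of $M$ to $E_P$.
Its image meets $W$, say in $f(y)\ne0$. This $y$ satisfies (2). Moreover, the
non-zero right ideal $f(y)A$ of $A/P$ is a subquotient of a shift of $M$. So
(3) follows from Lemma~\ref{posner}(2).

Assume (2). The image of $\ann(y)$ in $A/P$ has no non-zero central element.
By Lemma~\ref{posner}(1) it is killed on the left by some $b\ne0$. Then
$y\mapsto b$ defines a non-zero element of $\Hom(yA,A/P)$.
Lemma~\ref{posner}(2) gives $\Hom(yA,W)\ne0$, and (1) follows because $E_P$
is injective.

Finally, the modules $N$ with $\Hom(N,E_P)=0$ form a torsion class which does
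not contain $A/P$. So (3) implies (1).
\end{proof}

Since $E_P$ is injective, $\supp M=\supp N\cup\supp(M/N)$ for each submodule
$N$ of $M$. Every non-zero right ideal of $A/P$ has annihilator $P$, so
\begin{equation}\label{ann}
\supp M\subseteq V(\ann M),\qquad\text{and}\qquad
\supp(A/I)=V(I)\quad\text{for an ideal $I$}.
\end{equation}

The next proposition is a partial converse to this inclusion. It is the only
place where we need an identity on $A$ itself, rather than on its prime
factor rings.

\begin{prop}\label{stair}
Let $M\ne0$, and let $P$ be a prime ideal containing $\ann(yA)$ for every
non-zero $y\in M$. Then $P\in\supp M$.
\end{prop}

\begin{proof}
Suppose that $P\notin\supp M$. We record two facts.

(a) \emph{Every finite subset of $M$ is killed by an element of $Z(P)$.} For
a single element this is Lemma~\ref{support}. If $c$ kills
$y_1,\dots,y_{m-1}$ and $c'$ kills $y_mc$, then $cc'$ kills $y_1,\dots,y_m$.

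(b) \emph{If $0\ne y\in M$ and $c\in Z(P)$, then $yrc\ne0$ for some $r\in
A$.} Indeed, $c\notin P$ and $\ann(yA)\subseteq P$.

Choose $y_0\ne0$ in $M$ and put $c_1=1$. Suppose that we have
$y_0,\dots,y_{j-1}\in M$ and $c_j\in Z(P)$ with
$$y_ic_j=0\quad(i\leq j-2),\qquad y_{j-1}c_j\ne0.$$
By (a) there is $c_{j+1}\in Z(P)$ which kills $y_0,\dots,y_{j-1}$. By (b)
there is $r_j\in A$ with $y_{j-1}c_jr_jc_{j+1}\ne0$. Put
$$b_j=c_jr_j,\qquad y_j=y_{j-1}b_j.$$
Then $y_jc_{j+1}\ne0$, so the construction continues. After $d$ steps we have
$$y_0b_1\cdots b_d=y_d\ne0,\qquad y_ib_j=0\quad\text{whenever }i\leq j-2.$$

Let $\sigma\ne1$ be a permutation, and let $i$ be the least index which it
moves. Then $\sigma(i)\geq i+1$, and so
$$y_0b_{\sigma(1)}\cdots b_{\sigma(i)}=y_{i-1}b_{\sigma(i)}=0.$$
Substitute $b_1,\dots,b_d$ in \eqref{pi} and apply the result to $y_0$. We
obtain $y_d=0$, which is a contradiction.
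\end{proof}

For a uniform module $E$, let
$$J(E)=\bigcup_{0\ne N\subseteq E}\ann N.$$
The union is directed, so $J(E)$ is a proper ideal. For commutative $A$ and
injective $E$ this is the ideal $P(E)$ of \cite{GP1,GP2}.

\begin{cor}\label{uniform}
Let $\cc T$ have finite type, and let $E$ be uniform and torsion-free. There
is a closed prime $P$ which lies in the support of every non-zero submodule
of $E$.
\end{cor}

\begin{proof}
For $N\subseteq E$, the ideal $\ann N$ is an intersection of closed right
ideals $\ann(y)$, and so is closed. By Lemma~\ref{finite}, $J(E)$ is closed.
By Lemma~\ref{zorn}(1) it lies in a closed prime $P$.
Proposition~\ref{stair} applies to $P$ and any non-zero submodule of $E$.
\end{proof}

\section{Classifying torsion classes of finite type}

For a torsion class $\cc T$, Lemma~\ref{support} allows us to write
$$\supp\cc T=\{P\in\Spec A\mid A/P\in\cc T\}=\bigcup_{M\in\cc T}\supp M.$$
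By Lemma~\ref{posner}(2), $A/P$ is either torsion or torsion-free. Hence
\begin{equation}\label{dich}
P\notin\supp\cc T\iff P\text{ is closed}\iff E_P\text{ is torsion-free}.
\end{equation}
It follows that $\supp$ takes intersections of torsion classes to
intersections, and joins to unions. By Lemma~\ref{finite}, the sets
$\supp\cc T$ with $\cc T$ of finite type are therefore the open sets of a
topology. We call it the \emph{Ziegler topology} on $\Spec A$, and from now
on $\Spec A$ carries this topology.

\begin{thm}[Classification]\label{class}
If $\cc T$ is a torsion class of finite type, then
$$\cc T=\{M\in\Gr A\mid\supp M\subseteq\supp\cc T\}.$$
Consequently $\cc T\mapsto\supp\cc T$ is an isomorphism from the lattice of
torsion classes of finite type to the lattice of open subsets of $\Spec A$.
\end{thm}

\begin{proof}
One inclusion is clear. Let $M\notin\cc T$. By Lemma~\ref{zorn}(2), $M$ has a
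uniform torsion-free subquotient $C$. By Corollary~\ref{uniform} there is a
closed prime $P\in\supp C\subseteq\supp M$. By \eqref{dich}, $P$ is not in
$\supp\cc T$.
\end{proof}

\begin{thm}\label{indist}
For every indecomposable injective module $E$ there is a prime $P$ such that
$E$ and $E_P$ are torsion-free for the same torsion classes of finite type.
\end{thm}

\begin{proof}
Let $\cc T_E$ be the join of the torsion classes of finite type for which $E$
is torsion-free. It has finite type, and $E$ is torsion-free for it. Let $P$
be the prime given by Corollary~\ref{uniform} for $\cc T_E$ and $E$.

Let $\cc T$ have finite type. If $t(E)=0$, then $\cc T\subseteq\cc T_E$, so
$P\notin\supp\cc T$. If $t(E)\ne0$, then $P\in\supp t(E)\subseteq\supp\cc T$.
Now apply \eqref{dich}.
\end{proof}

As in commutative algebra, we call a subset of $\Spec A$ \emph{Thomason} if
it is a union of sets $V(I)$, where each $I$ is finitely generated as a
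two-sided ideal.

\begin{prop}\label{thomason}
Every open subset of $\Spec A$ is Thomason. Suppose that every finitely
generated ideal of $A$ is finitely generated as a right ideal. Then every
Thomason subset is open. Moreover, for each torsion class of finite type,
every dense right ideal contains a dense finitely generated ideal.
\end{prop}

\begin{proof}
Let $\cc T$ have finite type and let $P\in\supp\cc T$. Then $P$ contains a
finitely generated dense right ideal $I$, and
$P\in V(AI)\subseteq\supp\cc T$. This proves the first assertion.

Now assume the hypothesis, and let $U$ be Thomason. Let $\cc F$ be the set of
finitely generated ideals $I$ with $V(I)\subseteq U$. If $I,J\in\cc F$, write
$I=\sum a_iA$ and $J=\sum b_jA$. Then $IJ=\sum a_ib_jA$ belongs to $\cc F$.
Let $\cc T$ consist of the modules in which every element is killed by a
member of $\cc F$.

The class $\cc T$ is closed under submodules, quotients, direct sums and
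shifts. Suppose that $N$ and $M/N$ lie in $\cc T$, and let $y\in M$. Choose
$I=\sum a_iA\in\cc F$ with $yI\subseteq N$, and then $J\in\cc F$ which kills
all the $ya_i$. We get $yIJ=0$. So $\cc T$ is a torsion class. Its dense
right ideals are those containing a member of $\cc F$. Hence it has finite
type and its support is $U$. By Theorem~\ref{class}, every torsion class of
finite type is obtained in this way.
\end{proof}

The hypothesis is satisfied if $A$ is generated over its centre by finitely
many elements $u_i$, since then $AaA=\sum u_iaA$.

A flat epimorphism of commutative rings is determined by the image of the map
on spectra (see Lazard~\cite{La}). The same holds for PI rings.

\begin{cor}
Let $\Gamma=0$, and let $A\to B$ be a ring epimorphism such that $B$ is a
flat left $A$-module. Up to isomorphism, it is determined by the set of
primes $P$ with $PB\ne B$.
\end{cor}

\begin{proof}
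The modules $M$ with $M\otimes_AB=0$ form a torsion class $\cc T$, and $B$ is
the ring of quotients of $A$ with respect to $\cc T$~\cite[XI.2.1]{St}. A
right ideal $I$ is dense exactly when $1\in IB$. So $\cc T$ has finite type,
and its support is the set of $P$ with $PB=B$. Apply Theorem~\ref{class}.
\end{proof}

\section{Serre subcategories of $\gr A$ and $\qgr A$}

In this section and the next, $A$ is right coherent, so that $\gr A$ is
abelian. Serre subcategories are understood to be closed under shifts.

We use the following result of Herzog~\cite[2.8]{H2} and
H.~Krause~\cite[2.8, 2.10]{Kr}. If $\cc S$ is a Serre subcategory of $\gr A$,
then the direct limits of its objects form a torsion class $\vec{\cc S}$ of
finite type. The map $\cc S\mapsto\vec{\cc S}$ is a bijection onto the set of
such classes, with inverse $\cc T\mapsto\cc T\cap\gr A$. (They do not require
closure under shifts, but both maps preserve it.)

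\begin{thm}\label{serre}
The sets $\supp M$ with $M\in\gr A$ form a basis of quasi-compact open sets
of $\Spec A$. The maps
$$\cc S\mapsto\bigcup_{M\in\cc S}\supp M\quad\text{and}\quad
  U\mapsto\{M\in\gr A\mid\supp M\subseteq U\}$$
are inverse isomorphisms between the lattice of Serre subcategories of
$\gr A$ and the lattice of open subsets of $\Spec A$.
\end{thm}

\begin{proof}
We have $\supp\vec{\cc S}=\bigcup_{M\in\cc S}\supp M$, so the second
assertion follows from Theorem~\ref{class}. The Serre subcategory generated
by $M$ has support $\supp M$. Hence these sets are open and form a basis. If
$M$ lies in a join of Serre subcategories, then it lies in the join of
finitely many of them. This gives quasi-compactness.
\end{proof}

Suppose for a moment that $A=\bigoplus_{n\geq0}A_n$ and that
$A_+=\bigoplus_{n>0}A_n$ is finitely generated as a right ideal. Let
$\tors A$ be the Serre subcategory generated by $A/A_+$, and put
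$\qgr A=\gr A/\tors A$. We give $\Proj A=\Spec A\setminus V(A_+)$ the
subspace topology.

\begin{cor}
Taking supports gives an isomorphism between the lattice of Serre
subcategories of $\qgr A$ and the lattice of open subsets of $\Proj A$.
\end{cor}

\begin{proof}
The Serre subcategories of $\qgr A$ correspond to those of $\gr A$ which
contain $A/A_+$. By \eqref{ann} and Theorem~\ref{serre}, these correspond to
the open sets containing the open set $V(A_+)$.
\end{proof}

\section{Generic points and duality}

Irreducible sets are non-empty by convention. A point of a closed set is
\emph{generic} if its closure is the whole set.

\begin{thm}\label{generic}
Every irreducible closed subset $C$ of $\Spec A$ has a generic point.
\end{thm}

\begin{proof}
Let $\cc T$ be the torsion class of finite type with support
$\Spec A\setminus C$. By \eqref{dich}, the members of $C$ are the primes
which are closed for $\cc T$. Let $\cc M$ be the class of finitely presented
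modules outside $\cc T$. By Theorem~\ref{class}, a finitely presented module
lies in $\cc M$ exactly when its support meets $C$. For $M\in\cc M$ put
$$J_M=\bigcap_{P'\in C\,\cap\,\supp M}P'.$$
This is a proper closed ideal.

Let $M_1,M_2\in\cc M$. Since $C$ is irreducible, it meets
$\supp M_1\cap\supp M_2$. By Theorem~\ref{serre} there is $M\in\cc M$ whose
support lies in this intersection, and then $J_M$ contains $J_{M_1}$ and
$J_{M_2}$. So the union of all the $J_M$ is directed. By Lemmas~\ref{finite}
and~\ref{zorn}(1), it is contained in a prime $P\in C$.

It remains to show that $P\in\supp M$ for every $M\in\cc M$. The module
$\overline M=M/t(M)$ is non-zero. Let $N$ be a non-zero cyclic submodule of
$\overline M$. It is the image of a cyclic submodule $N'$ of $M$. Now $N'$ is
finitely presented by coherence, and it is not torsion, so $N'\in\cc M$. The
kernel of $N'\to N$ is torsion. Using \eqref{ann}, we get
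$$C\cap\supp N'=C\cap\supp N\subseteq V(\ann N).$$
Therefore $\ann N\subseteq J_{N'}\subseteq P$. Proposition~\ref{stair} now
gives $P\in\supp\overline M\subseteq\supp M$.
\end{proof}

For the rest of this section let $\Gamma=0$. Let $\Inj A$ be the set of
isomorphism classes of indecomposable injective right modules, and $\Flat A$
the set of isomorphism classes of indecomposable flat pure-injective left
modules. They are closed subsets of the right and left Ziegler spectra. The
induced topologies have as bases the sets
$$\{E\in\Inj A\mid\Hom(M,E)\ne0\}\quad\text{and}\quad
  \{F\in\Flat A\mid M\otimes_AF\ne0\},$$
where $M$ runs through $\modd A$; see \cite{H1,H2,Pr}.

We need the hull of a pp-type~\cite[\S4.3]{Pr}. If $x$ is an element of a
pure-injective module, then there is a direct summand $H(x)$ containing $x$
with the following property: every morphism from $H(x)$ which preserves the
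pp-type of $x$ is a split monomorphism. The construction of an indecomposable
module from a maximal type in the next proof is Ziegler's~\cite{Z}.

\begin{prop}\label{flat}
For every prime $P$ there is $F_P\in\Flat A$ such that, for $M\in\modd A$,
$$M\otimes_AF_P\ne0\iff P\in\supp M.$$
\end{prop}

\begin{proof}
Let $\cc X$ be the class of flat left modules $F$ such that $M\otimes_AF=0$
for all $M\in\modd A$ with $P\notin\supp M$. Since $A$ is right coherent,
$\cc X$ is closed under products, direct limits and pure submodules. So it is
definable, and in particular it is closed under pure-injective hulls.

Write $(-)^+=\Hom_{\bb Z}(-,\bb Q/\bb Z)$. For finitely presented $M$ there
is a natural isomorphism $M\otimes_AE_P^+\cong\Hom(M,E_P)^+$. It shows that
$E_P^+$ is flat and lies in $\cc X$. If $W\subseteq E_P$ is a uniform right
ideal of $A/P$, then $W^+$ is a non-zero quotient of $E_P^+$ killed by $P$.
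Hence $PE_P^+\ne E_P^+$.

Let $\Psi$ be the set of formulas
$$\exists z_1,\dots,z_n\ \ (x=a_1z_1+\cdots+a_nz_n),\qquad a_i\in P.$$
An element $x\in F$ satisfies none of them exactly when $x\notin PF$.
Consider the pp-types which are realized in modules of $\cc X$ and are
disjoint from $\Psi$. We have just seen that there is one. By the compactness
theorem, the union of a chain of such types is another such type. So there is
a maximal one, say $p$.

Realize $p$ by an element $x$ of a pure-injective module in $\cc X$, and put
$F=H(x)$. Suppose that $F=F_1\oplus F_2$ and $x=(x_1,x_2)$. Since
$x\notin PF$, we may assume that $x_1\notin PF_1$. The pp-type of $x_1$
contains $p$, so it equals $p$ by maximality. The projection $F\to F_1$ is
therefore injective, and $F_2=0$. Thus $F\in\Flat A$.

If $P\notin\supp M$, then $M\otimes_AF=0$ because $F\in\cc X$. Conversely,
the right modules $N$ with $N\otimes_AF=0$ form a torsion class. It does not
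contain $A/P$, since $PF\ne F$. By Lemma~\ref{support} it contains no module
with $P$ in its support. So we may take $F_P=F$.
\end{proof}

\begin{thm}[Duality]
The maps $P\mapsto E_P$ and $P\mapsto F_P$ from $\Spec A$ to $\Inj A$ and
$\Flat A$ become homeomorphisms when topologically indistinguishable points
are identified. Every irreducible closed subset of $\Inj A$ or $\Flat A$ has
a generic point of the form $E_P$ or $F_P$ respectively.
\end{thm}

\begin{proof}
Let $X$ be $\Inj A$ or $\Flat A$, and let $\alpha:\Spec A\to X$ be the given
map. Each point $x\in X$ defines an exact functor on $\modd A$, namely
$\Hom(-,x)$ or $-\otimes_Ax$. Let $\cc S_x$ be its kernel. For a Serre
subcategory $\cc S$ put
$$O(\cc S)=\{x\in X\mid\cc S\not\subseteq\cc S_x\}.$$
By the description of the bases, these are exactly the open subsets of $X$.
By the definition of support and Proposition~\ref{flat},
$$\alpha^{-1}(O(\cc S))=\bigcup_{M\in\cc S}\supp M.$$
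Theorem~\ref{serre} now shows that $\alpha^{-1}$ is an isomorphism between
the lattices of open sets.

Let $C\subseteq X$ be closed and irreducible. Then $\alpha^{-1}(C)$ is closed
and irreducible, so it has a generic point $P$ by Theorem~\ref{generic}. An
open subset of $X$ meets $C$ if and only if its inverse image contains $P$.
Hence $\alpha(P)$ is a generic point of $C$.

Taking for $C$ the closure of a point, we see that every point of $X$ is
indistinguishable from some $\alpha(P)$. So $\alpha$ induces a surjection on
classes of indistinguishable points. This surjection is a homeomorphism,
because $\alpha^{-1}$ is an isomorphism on open sets.
\end{proof}

In particular, $\Spec A$ with indistinguishable points identified is a sober
space. It can therefore be recovered from the lattice of Serre subcategories
of $\modd A$, as the space of meet-prime elements.

\section{Examples}

In this section $\Gamma=0$ and $k$ is a field. The first example shows that
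the Ziegler topology on $\Spec A$ is not determined by $A$ modulo its
nilradical, and that it need not be $T_0$.

\begin{exa}
Let $A=ke_1\oplus ke_2\oplus V\oplus W$, where $e_1,e_2$ are orthogonal
idempotents, $V=e_1Ae_2$, $W=e_2Ae_1$ and $VW=WV=0$. This ring satisfies
$[x_1,x_2][x_3,x_4]=0$. Its primes are $P_1=Ae_2A$ and $P_2=Ae_1A$, so every
subset of $\Spec A$ is Thomason.

Suppose that $V$ is infinite-dimensional. If $I\subseteq P_1$ is a finitely
generated right ideal, then $e_1I$ is a finite-dimensional subspace of $V$.
So $A/I$ has the subquotient $V/e_1I$, which is a non-zero sum of copies of
$A/P_2$. Hence every open set containing $P_1$ contains $P_2$.

For $W=0$ we obtain a hereditary ring with a Thomason subset which is not
open. If $W$ is also infinite-dimensional, then $P_1$ and $P_2$ are
indistinguishable.
\end{exa}

Next, the ideal $J(E)$ need not be prime.

\begin{exa}
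Let $\cc O$ be a valuation domain with value group $\bb Q$, maximal ideal
$\mathfrak m$, residue field $k$ and fraction field $K$. Put
$$A=\begin{pmatrix}\cc O&\mathfrak m\\ \mathfrak m&\cc O\end{pmatrix},\qquad
  N=(K/\cc O,\ K/\cc O).$$
Every non-zero submodule of $N$ contains one of the submodules
$N_t=(t^{-1}\cc O/\cc O,\ t^{-1}\cc O/\cc O)$ with $0\ne t\in\mathfrak m$.
These form a chain, so $N$ is uniform. The annihilator of $N_t$ is
$M_2(t\cc O)$. If $E$ is the injective hull of $N$, it follows that
$J(E)=M_2(\mathfrak m)$ and $A/J(E)\cong k\times k$.
\end{exa}

Finally, we drop the identity. Theorems~\ref{class} and~\ref{serre} can then
fail, even for a right coherent ring all of whose prime factor rings are
fields.

\begin{exa}
Let $L$ be the $k$-span of the matrix units $e_{ij}$ with $1\leq i\leq j$,
and let $A=k1\oplus L$. The subalgebra $A_n$ spanned by $1$ and the $e_{ij}$
with $j\leq n$ is hereditary, and $A$ is projective as a left $A_n$-module.
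Every finitely generated right ideal of $A$ is therefore induced from some
$A_n$, and is projective. So $A$ is right coherent.

For $i<j$, the element $e_{ij}$ generates an ideal of square zero. It follows
that the primes of $A$ are $L$ and the annihilators of the one-dimensional
modules $S_i=e_{ii}A/e_{i,i+1}A$. All prime factor rings are isomorphic
to~$k$.

Let $\cc T_1$ be the class of modules in which every element is fixed by some
idempotent $e_{11}+\cdots+e_{nn}$. It is a torsion class of finite type. Let
$\cc T_0\subseteq\cc T_1$ consist of the modules whose cyclic submodules are
finite-dimensional. Since the $S_i$ are finitely presented, $\cc T_0$ is also
a torsion class of finite type. Both classes contain $A/P$ exactly when
$P\ne L$. But $e_{11}A$ lies in $\cc T_1$ and not in $\cc T_0$.
\end{exa}

\end{document}
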